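\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\hh{\mathfrak h}
\def\CC{\mathbb C}
\def\TT{\mathcal T}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\KK{\mathcal K}
\def\NN{\mathcal N}
\def\PP{\mathcal P}
\def\MM{\mathcal M}
\def\Sch{\mathscr S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantum dynamical semigroups on finitely many modes\\ admitting a self-correcting qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a fixed number of bosonic modes, evolving under a time-independent Lindblad generator of fixed polynomial degree, can be a self-correcting quantum memory. Three modes and three quadratic jump operators, with coefficients of order at most $n$, store a qubit with error at most $C(1+t)2^{-n/10}$. Here $n$ is the mean photon number of each of two of the modes, and the error counts both bit flips and phase flips. The bound holds under arbitrary Gaussian noise on all the modes, below a threshold independent of $n$. Any polynomial noise is tolerated once the engineered rates are increased by a power of $n$. A cubic Hamiltonian with linear damping on four modes also gives an exponential lifetime. These degrees are the smallest possible, since every Gaussian semigroup exposed to thermal noise of rate $\gamma$ is entanglement breaking from time $1/\gamma$ on. Finally, we construct a polynomial generator on four modes, each in contact with a thermal bath, that stores a qubit for all times with arbitrarily small error.
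\end{abstract}

\section{Introduction}

Optical and microwave cavities are modelled by semigroups whose Hamiltonian and jump operators are polynomials in the creation and annihilation operators of finitely many modes. A quadratic Hamiltonian and linear jump operators give the Gaussian quantum Markov semigroups (GQMSs). Girotti and Poletti \cite{GP} determined the long-time behavior of every GQMS with a normal invariant state. The system splits into oscillators that the environment does not touch and a stable part that forgets its initial state. Thus information survives only where the noise does not act.

\bigskip It is natural to ask whether the dynamics itself can protect quantum information when the noise acts on every mode. A time-independent generator that does so, for a time growing exponentially with some resource, is called a passive or self-correcting quantum memory. In this work we show that such memories exist with a fixed number of modes and a fixed degree, the resource being the photon number. We also find the exact degrees at which they first appear.

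\bigskip The Gaussian class contains none. Under thermal noise of rate $\gamma$, every GQMS is entanglement breaking at time $1/\gamma$, whatever its size and its coefficients (Proposition \ref{prop:gauss}). Our main result, Theorem \ref{thm:main}, is that one more degree suffices, either in the jump operators or in the Hamiltonian. In the first case the model has three modes, no Hamiltonian, and the jump operators
\begin{equation}\label{eq:intro}
L_0=\sqrt\kappa\,n\Big(a_0-\sqrt{\pi/2}\,(N_1+iN_2)\Big),\qquad L_1=a_1^2-e^{\pi}n,\qquad L_2=a_2^2-e^{\pi}n,
\end{equation}
where $\kappa$ is a large constant. It stores a qubit with error at most $C(1+t)2^{-n/10}$, uniformly over a class of perturbations that need not respect any symmetry. After a polynomial increase of the rates, the class contains any given polynomial noise, such as loss, heating, dephasing, Kerr terms and cross-talk on all the modes (Corollary \ref{coro:noise}).

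\bigskip If the parameter $n$ is replaced by the photon number of a fourth, amplified mode, the error stays small for all times (Theorem \ref{thm:forever}). So outside the Gaussian class a qubit can survive forever in finitely many modes, none of which is isolated from the environment.

\bigskip The construction rests on a change of variables (Proposition \ref{prop:frame}). When $L_0$ is dominant, the annihilation operators of modes $1$ and $2$ are dressed so that they \emph{anticommute}. Two-photon dissipation then pins the sign of each dressed amplitude, and these two signs are the two Pauli operators of one qubit. The estimates combine exponential weights in the style of Agmon \cite{Ag}, the perturbed test function method of averaging theory \cite{Ku}, and an a posteriori bound for truncated Lindblad equations as in \cite{ERR}.

\bigskip Passive protection has a large literature. Two-photon dissipation stabilizes the cat qubit \cite{M,ASR}. Its bit flips are exponentially rare (see \cite{LR}), but the loss of one photon flips its phase. In the multimode generalizations of \cite{XWVA}, the distance against loss is fixed by the polynomials that define the code and does not grow with the energy. Lieu, Liu and Gorshkov \cite{LLG} proposed to protect against both errors by combining two broken $\mathbb Z_2$ symmetries, and gave evidence for this on a growing lattice of cavities. The grid code \cite{GKP} can be stabilized passively in a single mode \cite{Se,RRS,CKNK}, but by periodic functions of the quadratures, which are not polynomials. General bounds for autonomous decoders are proved in \cite{Sh}, assuming a recovery generator that corrects all errors up to a given weight. Thermal self-correction \cite{AHHH,BDL} uses a growing number of spins. To our knowledge, exponential suppression of all logical errors with both the number of modes and the degree bounded was not known.

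\bigskip We make no attempt to optimize the constants. As usual for memories, the encoding and the final decoding are taken to be noiseless. It remains open whether one or two modes suffice.

\bigskip The paper is organized as follows. Section \ref{sec:np} contains the definitions and Section \ref{sec:gauss} treats the Gaussian case. Section \ref{sec:models} introduces the models and their qubit, and Section \ref{sec:trunc} reduces the problem to finite dimension. Sections \ref{sec:exp} and \ref{sec:inf} prove the exponential and the infinite lifetime. Section \ref{sec:comp} compares the construction with cat codes and grid codes.

\section{Notation and preliminaries}\label{sec:np}

\textbf{Bosonic Fock space.} Let $\hh=\Gamma(\CC^d)$. The modes are labelled $0,\dots,d-1$, with annihilation operators $a_j$ and number operators $N_j=a_j^*a_j$. The Schwartz space $\Sch$ is the intersection of the domains of all powers of $\sum_jN_j$. Identities between polynomials are understood on $\Sch$. The Weyl operators are $W(z)=\exp\sum_j(z_ja_j^*-\bar z_ja_j)$, and $W_0(z)=e^{za_0^*-\bar za_0}$ are those of mode $0$. They satisfy
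\begin{equation}\label{eq:weyl}
W_0(z)a_0W_0(z)^*=a_0-z,\qquad W_0(z)W_0(z')=e^{z\bar z'-\bar zz'}W_0(z')W_0(z),
\end{equation}
and the vacuum expectation of $W_0(z)$ is $e^{-|z|^2/2}$.

\bigskip\textbf{Polynomial Lindbladians.} Put $\DD_L(x)=L^*xL-\frac12(L^*Lx+xL^*L)$. For real $\lambda$,
\begin{equation}\label{eq:shift}
\DD_{L-\lambda}=\DD_L+\tfrac\lambda2[L-L^*,\cdot\,].
\end{equation}
A \emph{polynomial Lindbladian} is a finite sum $\LL=i[H,\cdot\,]+\sum_k\DD_{L_k}$, where $H=H^*$ and the $L_k$ are polynomials in the $a_j,a_j^*$. We read $\LL(x)$ as a form on $\Sch$. The predual $\LL_*$ is defined on the span of the operators $|\psi\rangle\langle\phi|$ with $\psi,\phi\in\Sch$, and its values have trace zero.

A \emph{solution} of $\LL$ is a strongly continuous semigroup $\TT_{*t}$ of completely positive, trace non-increasing maps on the trace class whose generator extends $\LL_*$. Solutions always exist (Appendix \ref{app}). Our upper bounds hold for every solution, so we never need uniqueness or conservativity.

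\bigskip\textbf{Size of a perturbation.} Fix an integer $r\ge4$, and let $n\ge1$ and $d\in\{3,4\}$. A \emph{word} is a product of at most $r$ factors chosen among
\[
a_0/n,\qquad a_1/\sqrt n,\qquad a_2/\sqrt n,\qquad a_3/n\quad(\text{if }d=4)
\]
and their adjoints. A \emph{polynomial map} is a finite sum $\PP(x)=\sum_k\gamma_k\,m_k^*xm_k'$, with words $m_k,m_k'$ and $\gamma_k\in\CC$. We write $|\PP|_n$ for the infimum of $\sum_k|\gamma_k|$ over such representations. Unless stated otherwise, $C$ denotes a constant that depends only on $r$ and may change from line to line.

\bigskip\textbf{Storage error.} Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The Bell vector $\Phi=(|00\rangle+|11\rangle)/\sqrt2$ spans the common fixed space of $\sigma_1\otimes\sigma_1$ and $\sigma_2\otimes\sigma_2$. Given an encoding channel $\mathcal E$ from $\CC^2$ to $\hh$ and a decoding channel $\mathcal R$ from $\hh$ to $\CC^2$, the storage error is
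\[
\varepsilon(t)=1-\big\langle\Phi,({\rm id}\otimes\mathcal R\TT_{*t}\mathcal E)(|\Phi\rangle\langle\Phi|)\,\Phi\big\rangle .
\]
It accounts for every kind of error, including loss of trace: the diamond distance of $\mathcal R\TT_{*t}\mathcal E$ from the identity is at most $4\sqrt{\varepsilon(t)}$. If $\TT_{*t}$ is entanglement breaking, then $\varepsilon(t)\ge1/2$ for all $\mathcal E$ and $\mathcal R$. We extend operators and maps from $\hh$ to $\CC^2\otimes\hh$ without changing notation, and call the first factor the reference qubit.

\bigskip\textbf{Gaussian semigroups.} Identify $\CC^d$ with $\mathbb R^{2d}$, with symplectic matrix $\mathbf J$. A GQMS has real drift and diffusion matrices $\mathbf Z,\mathbf C$ such that
\begin{equation}\label{eq:cp}
\mathbf C\pm i(\mathbf Z^T\mathbf J+\mathbf J\mathbf Z)\ge0 .
\end{equation}
Up to a phase linear in $z$, it maps $W(z)$ to $e^{-\langle z,\mathbf Y_tz\rangle/2}W(\mathbf X_tz)$, where $\mathbf X_t=e^{t\mathbf Z}$ and $\mathbf Y_t=\int_0^t\mathbf X_s^T\mathbf C\mathbf X_s\,ds$ (see \cite{AFP} or \cite[Section 2]{GP}). By Holevo's criterion \cite{Ho}, this channel is entanglement breaking if and only if $\mathbf Y_t=\mathbf Y'+\mathbf Y''$ with real symmetric matrices $\mathbf Y'\ge i\mathbf J$ and $\mathbf Y''\ge i\mathbf X_t^T\mathbf J\mathbf X_t$.

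\section{Gaussian semigroups and entanglement breaking}\label{sec:gauss}

We first show that Gaussian dynamics gives no protection against the thermal noise
\begin{equation}\label{eq:thermal}
\NN_\gamma=\gamma\sum_{j=0}^{d-1}\big(\DD_{a_j}+\DD_{a_j^*}\big),\qquad\gamma>0 .
\end{equation}
The statement is a continuous-time relative of the no-go theorems in \cite{NFC,NGGL}. It requires no invariant state.

\begin{prop}\label{prop:gauss}
Let $\LL_0$ be a Gaussian generator on any finite number of modes. The GQMS generated by $\LL_0+\NN_\gamma$ is entanglement breaking for all $t\ge1/\gamma$.
\end{prop}

\begin{proof}
Let $\mathbf Z,\mathbf C_0$ be the matrices of $\LL_0$. The noise leaves $\mathbf Z$ unchanged and adds $2\gamma\mathbf 1$ to $\mathbf C_0$. Put $\mathbf J_s=\mathbf X_s^T\mathbf J\mathbf X_s$. By \eqref{eq:cp}, $\mathbf X_s^T\mathbf C_0\mathbf X_s\ge\pm i\dot{\mathbf J}_s$. Since $\gamma t\ge1$, also $\gamma\mathbf X_s^T\mathbf X_s\ge\pm i\mathbf J_s/t$. Therefore
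\begin{align*}
\mathbf Y'&:=\int_0^t\mathbf X_s^T\big((1-\tfrac st)\mathbf C_0+\gamma\big)\mathbf X_s\,ds\ \ge\ -i\int_0^t\frac d{ds}\big((1-\tfrac st)\mathbf J_s\big)ds=i\mathbf J,\\
\mathbf Y''&:=\int_0^t\mathbf X_s^T\big(\tfrac st\mathbf C_0+\gamma\big)\mathbf X_s\,ds\ \ge\ i\int_0^t\frac d{ds}\big(\tfrac st\mathbf J_s\big)ds=i\mathbf J_t .
\end{align*}
The sum of these matrices is $\mathbf Y_t$, so Holevo's criterion applies.
\end{proof}

For $\LL_0=0$ the criterion holds exactly when $t\ge1/\gamma$. Hence no Gaussian generator postpones this time at all.

\section{The models and their qubit}\label{sec:models}

In this section we define the two models and find coordinates in which their qubit is visible. Put
\[
\beta_1=\sqrt{\pi/2},\qquad\beta_2=i\sqrt{\pi/2},\qquad b=a_0-\beta_1N_1-\beta_2N_2,\qquad Q_j=\frac{\bar\beta_ja_0+\beta_ja_0^*}{\pi}.
\]
From now on $j$ ranges over $\{1,2\}$. Both generators have the form
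\[
\LL_{n,\kappa}=n^2(\kappa\FF+\KK),
\]
with a fast part $\FF$ and a slow part $\KK$.

\medskip\noindent\textbf{Model I} ($d=3$):
\[
\FF=\DD_b,\qquad n^2\KK=\sum_j\DD_{a_j^2-e^\pi n}.
\]
\textbf{Model II} ($d=4$):
\[
\FF=[b^*a_3-a_3^*b,\cdot\,]+4\DD_{a_3},\qquad
n^2\KK=\sum_j\Big(2n\DD_{a_j}+\frac{e^\pi}4\big[(3n-Q_j)(a_j^2-a_j^{*2}),\cdot\,\big]\Big).
\]
Model I is \eqref{eq:intro}. In Model II the operators inside the commutators are skew-symmetric and cubic, so the Hamiltonian has degree three and the jump operators are linear. In both cases $|\KK|_n\le C$.

By \eqref{eq:weyl}, $W_0(\beta_1)$ and $W_0(\beta_2)$ anticommute. Hence the unitaries $S_j=\sigma_j\otimes W_0(\beta_j)$ on $\CC^2\otimes\hh$ \emph{commute}. Define
\[
U=S_1^{N_1}S_2^{N_2}.
\]
Both $U$ and $U^*$ preserve $\CC^2\otimes\Sch$, since the Schwartz seminorms of $W_0(z)$ grow polynomially in $|z|$. Let
\[
c_j=Ua_jU^*,\qquad g_j=U\sigma_jU^*,\qquad V(z)=UW_0(z)U^*,\qquad A_j=W_0(-\beta_j)a_j .
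\]

\begin{prop}\label{prop:frame}
The following statements hold.
\begin{enumerate}
\item $Ua_0U^*=b$, and $U$ commutes with $a_3$ if $d=4$. Thus $b,c_1,c_2$ (and $a_3$) are independent modes, which commute with $g_1,g_2$, and $V(z)=e^{zb^*-\bar zb}$.
\item The original modes are given by
\begin{equation}\label{eq:dict}
a_j=g_jV(\beta_j)c_j,\qquad a_j^2=V(2\beta_j)c_j^2,\qquad a_0=b+\sum_j\beta_jc_j^*c_j .
\end{equation}
\item The operators $X_j=\sgn(A_j+A_j^*)$ are anticommuting self-adjoint unitaries on $\hh$, and
\begin{equation}\label{eq:sign}
\sigma_j\otimes X_j=\sgn(c_j+c_j^*).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
1. Apply \eqref{eq:weyl} on each joint eigenspace of $N_1,N_2$.

2. Since $S_1$ and $S_2$ commute, $c_j=S_j^{-1}a_j$ and $S_j=US_jU^*=g_jV(\beta_j)$. This gives the first formula, and $g_j^2=1$ gives the second. The third follows from $c_j^*c_j=N_j$.

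3. We have $A_j=W_0(\beta_j)^{N_j}a_jW_0(\beta_j)^{-N_j}$. So $A_j+A_j^*$ is essentially self-adjoint on $\Sch$, and its closure has trivial kernel. Since $c_j=\sigma_j\otimes A_j$, we obtain \eqref{eq:sign}. The right-hand sides of \eqref{eq:sign} commute, while $\sigma_1$ and $\sigma_2$ anticommute. Therefore $X_1$ and $X_2$ anticommute.
\end{proof}

\textbf{Decoding.} There is a factorization $\hh\simeq\CC^2\otimes\mathfrak k$ in which $X_j=\sigma_j\otimes1$. We let $\mathcal R$ be the partial trace over $\mathfrak k$. It depends neither on $n$ and $t$ nor on the noise.

\medskip\textbf{Encoding.} Let $\varphi_n\in\hh$ be the coherent state with amplitude $\sqrt n$ in modes $1,2$ and amplitude zero in the others. Put
\[
\omega_n=U\big(\tfrac12 1\otimes|\varphi_n\rangle\langle\varphi_n|\big)U^* .
\]
Its marginal on the reference qubit is a mixture of Pauli conjugates of $\frac12 1$, so it equals $\frac121$. Hence there is a unique channel $\mathcal E_n$ with $({\rm id}\otimes\mathcal E_n)(|\Phi\rangle\langle\Phi|)=\omega_n$. With these choices, \eqref{eq:sign} gives
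\begin{equation}\label{eq:error}
\varepsilon(t)=1-\tr\big(P\,\TT_{*t}(\omega_n)\big),\qquad P=1_{\{c_1+c_1^*>0\}}1_{\{c_2+c_2^*>0\}} .
\end{equation}
So the whole qubit is preserved as long as the two commuting amplitudes $c_1,c_2$ stay near $\sqrt n$.

\section{Weighted estimates and truncation}\label{sec:trunc}

In this section we compare the dynamics with its compression to a finite-dimensional space on which $c_j\approx\sqrt n$. Define
\[
z_j=c_j/\sqrt n,\qquad u_j=z_j-1,\qquad M_j=n\,u_j^*u_j,\qquad M=M_1+M_2 .
\]
Thus $M_j$ is the number operator of the mode $c_j-\sqrt n$. The \emph{fast modes} are $b$ in Model I and $b,a_3$ in Model II. Let $B$ be their total number operator. We use the weights and the projection
\[
E=2^{M/2},\qquad w=e^{\sqrt B},\qquad\Theta=Ew,\qquad\Pi=1_{\{M\le\delta n\}}1_{\{B\le n^2\}} .
\]
The absolute constant $\delta\in(0,1/4]$ will be fixed in Lemma \ref{lem:slow}. The range of $\Pi$ is a finite-dimensional subspace of $\CC^2\otimes\Sch$. It is the tensor product of the qubit generated by $g_1,g_2$, a fast factor and a slow factor. On its orthogonal complement, $\Theta\ge2^{\delta n/2}$. The state $\omega_n$ is supported in $\{M=B=0\}$.

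\begin{lemma}\label{lem:dec}
$\|\Pi(1-P)\Pi\|\le4\cdot2^{-n/2}$.
\end{lemma}

\begin{proof}
In the one-mode thermal state $2^{-M_j-1}$, the variable $c_j+c_j^*$ is Gaussian with mean $2\sqrt n$ and variance $3$. Bounding the norm by the one-mode trace gives
\[
\big\|2^{-M_j/2}1_{\{c_j+c_j^*\le0\}}2^{-M_j/2}\big\|\le2e^{-2n/3}.
\]
Hence $\|\Pi(1-P)\Pi\|\le4\cdot2^{n/4}e^{-2n/3}\le4\cdot2^{-n/2}$.
\end{proof}

\begin{lemma}\label{lem:word}
Every word $m$ satisfies $\|EmE^{-1}\Pi\|\le C$ and $\|\Theta m\Theta^{-1}\Pi\|\le C$.
\end{lemma}

\begin{proof}
By \eqref{eq:dict},
\[
a_j/\sqrt n=g_jV(\beta_j)(1+u_j),\qquad a_0/n=b/n+\sum_j\beta_j(1+u_j^*)(1+u_j).
\]
Move the displacements to the left, using $bV(z)=V(z)(b+z)$. Then $m$ becomes a sum of at most $C$ terms $gV(z)m'$, with coefficients bounded by $C$. Here $g$ is a product of the $g_j$, $|z|\le C$, and $m'$ is a product of at most $2r$ factors among $u_j$, $b/n$, $a_3/n$ and their adjoints.

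Each factor of $m'$ shifts one of $M,B$ by $\pm1$, and has norm at most $\sqrt{2r+2}$ on $\{M\le n+2r,\,B\le n^2+2r\}$. Such a shift changes $E$ and $\Theta$ by a factor at most $e$. This proves both bounds for $m'$. The unitary $g$ commutes with $E$ and $w$, and $V(z)$ commutes with $E$. So it remains to prove
\[
\|wV(z)w^{-1}\|\le e^{4|z|}.
\]
Let $w_K=\min(w,K)$ for $K\ge1$, and let $T=zb^*-\bar zb$. For every integer $k\ge0$,
\[
\sqrt{k+1}\,\big|e^{\pm(\sqrt{k+1}-\sqrt k)}-1\big|\le e-1<2 .
\]
It follows that $\|w_KTw_K^{-1}-T\|\le4|z|$. The group $w_Ke^{sT}w_K^{-1}$ is therefore a bounded perturbation of a unitary group, and $\|w_KV(z)w_K^{-1}\|\le e^{4|z|}$. Let $K\to\infty$.
\end{proof}

Let $\MM$ be the algebra of operators on the range of $\Pi$. We also write $E,w,\Theta,M,B$ for their restrictions to this range. For a polynomial map $\PP$ and $x,\rho\in\MM$, put
\[
\hat\PP(x)=\Pi\PP(x)\Pi,\qquad\hat\PP_*(\rho)=\Pi\PP_*(\rho)\Pi .
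\]
If $\LL$ is a Lindbladian, then $e^{t\hat\LL_*}$ is completely positive. It is trace non-increasing because $\hat\LL(\Pi)=-\sum_k\Pi L_k^*(1-\Pi)L_k\Pi\le0$.

\begin{coro}\label{coro:bounds}
For $x\in\MM$ and $0\le\rho\in\MM$,
\begin{align}
\|\Theta^{-1}\hat\PP(x)\Theta^{-1}\|&\le C|\PP|_n\,\|\Theta^{-1}x\Theta^{-1}\|,\label{eq:wb}\\
\|\PP_*(\rho)-\hat\PP_*(\rho)\|_1&\le C|\PP|_n\,2^{-\delta n/2}\tr(\rho\Theta^2).\label{eq:res}
\end{align}
Inequality \eqref{eq:wb} also holds with $E$ in place of $\Theta$.
\end{coro}

\begin{proof}
It suffices to take $\PP(x)=m^*xm'$. Both versions of \eqref{eq:wb} are then immediate from Lemma \ref{lem:word}. For \eqref{eq:res}, write
\[
m'\rho m^*-\Pi m'\rho m^*\Pi=(1-\Pi)m'\rho m^*+\Pi m'\rho m^*(1-\Pi).
\]
For either word, Lemma \ref{lem:word} gives $\|\Theta m\rho^{1/2}\|_2\le C\tr(\rho\Theta^2)^{1/2}$. We conclude by the Cauchy--Schwarz inequality, using $\Theta\ge1$ and $\|(1-\Pi)\Theta^{-1}\|\le2^{-\delta n/2}$.
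\end{proof}

The next lemma is the only place where the infinite-dimensional semigroup enters.

\begin{lemma}\label{lem:duhamel}
Let $\TT_*$ be a solution of a polynomial Lindbladian $\LL$. Let $\rho_s$ be a $C^1$ curve of positive operators supported in a fixed finite-dimensional subspace of $\CC^2\otimes\Sch$, with $\tr\rho_0=1$. Put $\Delta(t)=\int_0^t\|\LL_*(\rho_s)-\dot\rho_s\|_1\,ds$. Then
\[
1-\tr\big(P\,\TT_{*t}(\rho_0)\big)\le2\Delta(t)+\tr\big((1-P)\rho_t\big).
\]
\end{lemma}

\begin{proof}
The derivative of $s\mapsto\TT_{*t-s}(\rho_s)$ is $\TT_{*t-s}(\dot\rho_s-\LL_*\rho_s)$. Since the semigroup is contractive, $\|\TT_{*t}(\rho_0)-\rho_t\|_1\le\Delta(t)$. Since $\tr\LL_*(\rho_s)=0$, also $1-\tr\rho_t\le\Delta(t)$. The claim follows from these two bounds.
\end{proof}

\section{Averaging and exponential lifetime}\label{sec:exp}

In this section we build a Lyapunov operator for the compressed dynamics and deduce the main theorem. We begin with the fast part.

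The Hamiltonian of $\FF$ commutes with $B$, its jump operator lowers $B$ by one, and both involve only the fast modes. Hence
\begin{equation}\label{eq:noleak}
\FF_*=\hat\FF_*\quad\text{on }\MM,
\end{equation}
and $\Psi_t=e^{t\hat\FF}$ is a unital completely positive map that acts only on the fast factor of $\MM$. For $Y\in\MM$, let $\overline Y\in\MM$ be its partial expectation in the vacuum of the fast modes, tensored with the identity on the fast factor.

\begin{lemma}\label{lem:fast}
There are positive numbers $\theta_t$, independent of $n$ and tending to $0$ as $t\to\infty$, such that
\begin{enumerate}
\item $\Psi_t(w^2)\le w^2$ and $\Psi_t(w^2)\le1+(\frac14+4\theta_t)w^2$;
\item $\Psi_t(Y)\le\overline Y+2\sqrt{\theta_t}\,\|Y\|\,w^2$ for every self-adjoint $Y\in\MM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the column of fast annihilation operators. Then $\FF(f)=\mathbf Zf$, with $\mathbf Z=-\frac12$ in Model I and $\mathbf Z=\left(\begin{smallmatrix}0&-1\\1&-2\end{smallmatrix}\right)$ in Model II. Moreover $\FF(f_k^*f_l)=\FF(f_k)^*f_l+f_k^*\FF(f_l)$. Both matrices are stable, so $\theta_t:=\|e^{t\mathbf Z}\|^2\to0$. By \eqref{eq:noleak}, on the range of $\Pi$,
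\begin{equation}\label{eq:B}
\Psi_t(B)=\sum_k(e^{t\mathbf Z}f)_k^*(e^{t\mathbf Z}f)_k\le\theta_tB .
\end{equation}

1. The map $\Psi_t$ commutes with conjugation by $e^{isB}$, so $\Psi_t(w^2)$ commutes with $B$. It is therefore enough to test on a state with $B=k$. Its image under $\Psi_{*t}$ is supported in $\{B\le k\}$, which gives the first bound. By \eqref{eq:B} and Markov's inequality, the image gives probability at most $4\theta_t$ to $\{B>k/4\}$. Hence $\Psi_t(w^2)\le w+4\theta_tw^2$. Now use $w\le1+w^2/4$.

2. The operator $Y'=Y-\overline Y$ has norm at most $2\|Y\|$, and its compression to $\{B=0\}$ vanishes. So
\[
\langle\psi,Y'\psi\rangle\le2\|Y'\|\,\|\psi\|\,\|1_{\{B\ge1\}}\psi\| ,
\]
and $Y'\le2\|Y\|(s+B/s)$ for every $s>0$. Apply $\Psi_t$, which fixes $\overline Y$, use \eqref{eq:B}, and take $s=\sqrt{\theta_t}$. The claim follows from $1+B\le w^2$.
\end{proof}

Next we show that the slow part, averaged over the fast vacuum, drives $M$ down.

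\begin{lemma}\label{lem:slow}
Let $Y=E^{-1}\hat\KK(E^2)E^{-1}$. Take $\delta=1/4$ in Model I, and take $\delta$ to be a small enough absolute constant in Model II. Then
\[
\|Y\|\le C,\qquad\overline Y\le\frac Cn-\frac M{2n}.
\]
\end{lemma}

\begin{proof}
The norm bound follows from Corollary \ref{coro:bounds}. Since $\Pi$ commutes with $2^M$ and $L^*\Pi2^ML\le L^*2^ML$, we have
\[
\hat\KK(E^2)\le\Pi\,\KK(2^M)\,\Pi .
\]
The right-hand side makes sense because words change $M$ by a bounded amount. We compute its fast vacuum expectation. We use that $g_j$ and $V(z)$ commute with $M$ and $c_j$, that $V(\pm2\beta_j)$ has vacuum expectation $e^{-\pi}$, and that
\[
Eu_jE^{-1}=u_j/\sqrt2,\qquad Eu_j^*E^{-1}=\sqrt2\,u_j^* .
\]
We treat one value of $j$ at a time, and write $z=z_j$ and $u=u_j$. The subspace $\{M\le\delta n\}$ is invariant under $u$, and $\|u\|\le\sqrt\delta$ on it.

\medskip\textbf{Model I.} By \eqref{eq:shift} and \eqref{eq:dict}, the $j$-th term of $\KK(2^M)$ is
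\[
\DD_{z^2}(2^M)+\frac{e^\pi}2\big[V(2\beta_j)z^2-V(-2\beta_j)z^{*2},\,2^M\big].
\]
By \eqref{eq:shift} again, its vacuum expectation is $\DD_\ell(2^M)$, where $\ell=z^2-1=(2+u)u$. Now
\begin{align*}
E^{-1}\DD_\ell(2^M)E^{-1}
&=\tfrac12u^*\big(2+\tfrac{u^*}{\sqrt2}\big)\big(2+\tfrac u{\sqrt2}\big)u-{\rm Re}\Big(u^*\big(2+\sqrt2u^*\big)\big(2+\tfrac u{\sqrt2}\big)u\Big)\\
&=-u^*\big(2+\sqrt2(u+u^*)+\tfrac34u^*u\big)u .
\end{align*}
On $\{M\le n/4\}$ this form is at most $-(2-\sqrt2)u^*u\le-\frac12u^*u$. Summing over $j$ gives $\overline Y\le-M/(2n)$.

\medskip\textbf{Model II.} The $j$-th term of $\KK(2^M)$ is $2\DD_z(2^M)+[k,2^M]$, where
\[
k=\frac{e^\pi}4\Big(3-z^*z-\frac{\bar\beta_jb+\beta_jb^*}{\pi n}\Big)\big(V(2\beta_j)z^2-V(-2\beta_j)z^{*2}\big).
\]
The vacuum expectation of $(\bar\beta_jb+\beta_jb^*)V(\pm2\beta_j)$ is $\pm\pi e^{-\pi}$, and $[z,z^*]=1/n$. So the vacuum expectation of $k$ is
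\[
\tfrac14\Big((3-\tfrac1n)z^2-z^*z^3\Big)-\text{h.c.}=u-u^*-\tfrac14(R-R^*),\qquad R=u^3+3u^*u^2+u^*u^3+\frac{z^2}n .
\]
By \eqref{eq:shift}, $2\DD_z=2\DD_u-[u-u^*,\cdot\,]$. The averaged term is therefore
\[
2\DD_u(2^M)-\tfrac14[R-R^*,2^M].
\]
Multiply by $E^{-1}$ on both sides. The first summand becomes $-u^*u$. The second becomes a combination, with absolute coefficients, of $u^3$, $u^*u^2$, $u^*u^3$, $u/n$, $u^2/n$ and their adjoints. In a unit vector of $\{M\le\delta n\}$, the Cauchy--Schwarz inequality bounds the expectation of each of the first three by $\sqrt\delta\,\langle M+1\rangle/n$. The last two contribute at most $1/n$ each. Hence $\overline Y\le-(1-C'\sqrt\delta)M/n+C'/n$ with an absolute constant $C'$. Choose $\delta\le1/4$ with $C'\sqrt\delta\le1/2$.
\end{proof}

We now add a corrector to $E^2$, which turns the averaged inequality into an inequality for the perturbed generator. Put $\eta=\delta/12$ and $\mu=\eta/4$.

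\begin{prop}\label{prop:lyap}
There are $\kappa_0,\gamma_0,n_*>0$, depending only on $r$, with the following property. For $n\ge n_*$ and $\kappa\ge\kappa_0$ there is $\Lambda\in\MM$ such that $0\le\Lambda\le2\Theta^2$ and
\begin{equation}\label{eq:lyap}
\hat\LL(\Lambda)\le n^2\Big(2^{\eta n}-\frac\mu8\Theta^2\Big)
\end{equation}
for every polynomial Lindbladian $\LL=\LL_{n,\kappa}+\NN$ with $|\NN|_n\le\gamma_0n^2$.
\end{prop}

\begin{proof}
Let $Y$ be as in Lemma \ref{lem:slow}. Choose $T$, independent of $n$, so that $\theta_T\le1/16$ and $2\sqrt{\theta_T}\,\|Y\|\le\mu/4$. Define
\[
\chi=\int_0^T\Psi_t(Y+\mu w^2)\,dt,\qquad\Lambda=E(1+\kappa^{-1}\chi)E .
\]
By Lemma \ref{lem:fast}, $-CT\le\chi\le CTw^2$. So $0\le\Lambda\le2\Theta^2$ once $\kappa\ge CT$.

The map $\hat\FF$ annihilates the identity and commutes with multiplication by $E$ on either side. Therefore
\[
n^{-2}E^{-1}\hat\LL(\Lambda)E^{-1}=\big(\hat\FF(\chi)+Y\big)+E^{-1}\Big(\kappa^{-1}\hat\KK(E\chi E)+n^{-2}\hat\NN(\Lambda)\Big)E^{-1}.
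\]
By Lemmas \ref{lem:fast} and \ref{lem:slow},
\[
\hat\FF(\chi)+Y=\Psi_T(Y)+\mu\big(\Psi_T(w^2)-w^2\big)\le\frac Cn-\frac M{2n}+\mu-\frac\mu4w^2 .
\]
The remaining term is self-adjoint, and by \eqref{eq:wb} it is at most $C(T/\kappa+\gamma_0)w^2$. Choose $\kappa_0$ large and $\gamma_0$ small, so that this is at most $\mu w^2/8$. Choose $n_*$ so that $C/n_*\le\mu$. Since $2\mu=\eta/2$, we obtain
\[
n^{-2}\hat\LL(\Lambda)\le\tfrac12\big(\eta-M/n\big)2^M-\tfrac\mu8\Theta^2 .
\]
The first term is nonpositive where $M\ge\eta n$, and at most $2^{\eta n}$ elsewhere.
\end{proof}

We can now state the main result.

\begin{theo}\label{thm:main}
Consider Model I or Model II. There is an absolute constant $\alpha>0$, equal to $1/10$ in Model I, and for every $r\ge4$ there are constants $\kappa_0,\gamma_0,C>0$, such that the following holds. Let $n\ge1$ and $\kappa\ge\kappa_0$, and let
\[
\LL=\LL_{n,\kappa}+\NN,\qquad|\NN|_n\le\gamma_0n^2,
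\]
be a polynomial Lindbladian. Then for every solution of $\LL$, the encoding $\mathcal E_n$ and the decoding $\mathcal R$ achieve
\[
\varepsilon(t)\le C(1+t)\,2^{-\alpha n}\qquad\text{for all }t\ge0 .
\]
\end{theo}

\begin{proof}
By enlarging $C$ we may assume $n\ge n_*$. Let $\rho_s=e^{s\hat\LL_*}\omega_n$. Then $\rho_s\ge0$, $\tr\rho_s\le1$ and $\tr(\rho_0\Lambda)\le2$. Integrating \eqref{eq:lyap} along $\rho_s$ and using $\Lambda\ge0$ gives
\[
\frac\mu8\,n^2\int_0^t\tr(\rho_s\Theta^2)\,ds\le2+n^22^{\eta n}t .
\]
By \eqref{eq:noleak}, the fast part does not contribute to $\LL_*(\rho_s)-\dot\rho_s$. The rest of the generator satisfies $|n^2\KK+\NN|_n\le Cn^2$. So \eqref{eq:res} gives
\[
\Delta(t)\le Cn^22^{-\delta n/2}\int_0^t\tr(\rho_s\Theta^2)\,ds\le C(1+t)\,n^22^{-5\delta n/12}.
\]
By \eqref{eq:error} and Lemmas \ref{lem:dec} and \ref{lem:duhamel}, $\varepsilon(t)\le2\Delta(t)+4\cdot2^{-n/2}$. Since $5/12>2/5$, the theorem holds with $\alpha=2\delta/5$.
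\end{proof}

\begin{coro}\label{coro:noise}
Let $\NN$ be any polynomial Lindbladian on the modes of Model I or II. Let $s\ge2$ be an integer such that its Hamiltonian has degree at most $s$ and its jump operators have degree at most $s/2$. There are constants $\nu_0,\kappa,C$, independent of $n$, such that with $\nu=\nu_0n^{s-2}$ every solution of $\nu\LL_{n,\kappa}+\NN$ satisfies
\[
\varepsilon(t)\le C(1+\nu t)\,2^{-\alpha n}.
\]
In particular, $\nu$ is independent of $n$ when $\NN$ is Gaussian.
\end{coro}

\begin{proof}
With $r=\max(s,4)$ we have $|\NN|_n\le C_\NN n^s$. Take $\nu_0\ge C_\NN/\gamma_0$, divide the generator by $\nu$, and apply Theorem \ref{thm:main} at time $\nu t$.
\end{proof}

Together with Proposition \ref{prop:gauss}, this settles the question of degrees. Consider Hamiltonians of degree at most $p\ge0$ and jump operators of degree at most $q\ge1$. If $p\le2$ and $q=1$, no qubit outlives the time $1/\gamma$ under the noise \eqref{eq:thermal}. In all other cases, at most four modes give a lifetime exponential in $n$.

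\begin{rem}
In Theorem \ref{thm:main}, $\NN$ need not itself be a Lindbladian. So the theorem also covers errors of inverse polynomial size in the coefficients of the models, including $\beta_1$ and $\beta_2$. Since $\Lambda$ does not depend on $\NN$, the same proof covers noise that is piecewise constant in time.
\end{rem}

\begin{rem}
In $\omega_n$, modes $1$ and $2$ have mean photon number $n$, and mode $0$ has the offset $n(\beta_1+\beta_2)$. A displacement removes the offset. It replaces $N_j$ by $N_j-n$ in $b$, and changes $|\cdot|_n$ by a bounded factor. After this displacement, $\omega_n$ has mean total photon number $(2+\pi)n$.
\end{rem}

\section{Infinite lifetime}\label{sec:inf}

The error rates in Theorem \ref{thm:main} are summable in $n$, and the decoder does not depend on $n$. In this section we exploit these two facts by letting a fourth mode increase $n$.

Let $n_0\ge1$ be an integer, let $\hat n=n_0+N_3$, and let $\lambda_+>\lambda_-\ge0$. On four modes consider the time-independent generator
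\begin{equation}\label{eq:clock}
\LL=\kappa\DD_{\hat nb}+\sum_j\DD_{a_j^2-e^\pi\hat n}+\lambda_+\DD_{a_3^*}+\lambda_-\DD_{a_3}+\NN,
\end{equation}
where $\NN$ is a polynomial Lindbladian on modes $0,1,2$. We encode with $\mathcal E_{n_0}$ and put mode $3$ in the vacuum. We decode by discarding mode $3$ and applying $\mathcal R$. The objects of Model I now carry an index $n$. Note that $B=b^*b$ does not depend on $n$.

\begin{lemma}\label{lem:step}
If $n,n'\ge1$ and $|n-n'|=1$, then $\|\Theta_{n'}\Theta_n^{-1}\Pi_n\|\le C$.
\end{lemma}

\begin{proof}
Put $v_j=c_j-\sqrt n$ and $\tau=\sqrt{n'}-\sqrt n$, so that $|\tau|\le n^{-1/2}$. For an annihilation operator $v$,
\[
2^{(v-\tau)^*(v-\tau)}=e^{\tau^2}e^{-\tau v^*}2^{v^*v}e^{-\tau v}
\]
as forms on finite-particle vectors. This is checked on exponential vectors and then differentiated. For $\psi$ in the range of $\Pi_n$ it gives
\[
\|E_{n'}\psi\|=e^{\tau^2}\big\|e^{-\tau(v_1+v_2)/\sqrt2}E_n\psi\big\|\le C\|E_n\psi\|,
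\]
because $\|\tau v_j\|\le1/2$ on that range. Finally, $w$ commutes with $E_n$, $E_{n'}$ and $\Pi_n$.
\end{proof}

\begin{theo}\label{thm:forever}
Let $\kappa_0,\gamma_0$ be the constants of Proposition \ref{prop:lyap} for Model I. Suppose that $\kappa\ge\kappa_0$ and that $|\NN|_n\le\gamma_0n^2$ for all $n\ge n_0$. Then every solution of \eqref{eq:clock} satisfies
\[
\sup_{t\ge0}\varepsilon(t)\le C\,2^{-n_0/10},
\]
where $C$ depends only on $r,\lambda_+,\lambda_-$.
\end{theo}

\begin{proof}
In this proof constants may depend on $\lambda_\pm$. We may assume that $n_0$ is large. Put $\LL^{(n)}=\LL_{n,\kappa}+\NN$ and
\[
q_{n,n+1}=\lambda_+(n-n_0+1),\qquad q_{n,n-1}=\lambda_-(n-n_0).
\]
These rates are at most $\lambda_+n$. On operators $\bigoplus_{n\ge n_0}\rho^{(n)}$ that commute with $\hat n$, the map $\LL_*$ acts as $\LL_*^{(n)}$ on each block, and moves the blocks according to the birth and death chain with rates $q$.

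Fix $K>n_0$. For $n_0\le n\le K$, let $\rho_s^{(n)}\in\MM_n$ solve
\[
\dot\rho^{(n)}=\hat\LL_*^{(n)}\rho^{(n)}+\sum_{n'=n\pm1}\Big(q_{n',n}\Pi_n\rho^{(n')}\Pi_n-q_{n,n'}\rho^{(n)}\Big).
\]
Blocks outside this range are zero. Initially $\rho_0^{(n_0)}=\omega_{n_0}$ and all other blocks vanish. The system preserves positivity. By comparison of the traces with the forward equation of the chain, $\tr\rho_s^{(n)}\le p_n(s)$. Here $p(s)$ is the law of the chain started at $n_0$ and killed at $K+1$.

At each jump, the odds of moving up are at least $\lambda_+:\lambda_-$. So after an upward jump from $n$, the unkilled chain never returns to $n$ with probability at least $1-\lambda_-/\lambda_+$. Since $q_{n,n+1}\ge\lambda_+$,
\begin{equation}\label{eq:green}
\int_0^\infty p_n(s)\,ds\le\frac1{\lambda_+-\lambda_-}.
\end{equation}

Recall that $\delta=1/4$ and $\eta=1/48$. Define
\[
F(s)=\sum_n2^{-n/8}\tr\big(\rho_s^{(n)}\Lambda_n\big),\qquad I(s)=\sum_nn^22^{-n/8}\tr\big(\rho_s^{(n)}\Theta_n^2\big).
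\]
Lemma \ref{lem:step} gives $\Pi_n\Lambda_{n\pm1}\Pi_n\le C\Theta_n^2\Pi_n$. So the jumps contribute at most $CI/n_0$ to $\dot F$. For large $n_0$, \eqref{eq:lyap} yields
\[
\dot F\le-\frac\mu{16}I+\sum_nn^22^{-5n/48}p_n .
\]
We have $F\ge0$ and $F(0)\le2\cdot2^{-n_0/8}$. Using \eqref{eq:green} and $5/48>1/10$, we obtain
\[
\int_0^\infty I(s)\,ds\le C\,2^{-n_0/10},
\]
uniformly in $K$.

It remains to bound $\LL_*(\rho_s)-\dot\rho_s$ for $\rho_s=\bigoplus_n\rho_s^{(n)}$. It has three parts. By \eqref{eq:noleak} and \eqref{eq:res}, the terms $(\LL_*^{(n)}-\hat\LL_*^{(n)})\rho^{(n)}$ have total trace norm at most $CI$. The terms $q_{n,n'}(\rho^{(n)}-\Pi_{n'}\rho^{(n)}\Pi_{n'})$ obey the same bound, since Lemma \ref{lem:step} gives
\[
\big\|\rho^{(n)}-\Pi_{n'}\rho^{(n)}\Pi_{n'}\big\|_1\le2\big\|(1-\Pi_{n'})(\rho^{(n)})^{1/2}\big\|_2\big\|(\rho^{(n)})^{1/2}\big\|_2\le C2^{-n/8}\tr\big(\rho^{(n)}\Theta_n^2\big).
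\]
The last part is the flow $q_{K,K+1}\rho^{(K)}$ out of the top block. The integral of its trace up to time $t$ is at most the probability $h_K(t)$ that the chain reaches $K+1$ by time $t$. Lemmas \ref{lem:dec} and \ref{lem:duhamel} now give
\[
\varepsilon(t)\le C2^{-n_0/10}+2h_K(t)+4\cdot2^{-n_0/2}.
\]
A chain with linear birth rates does not explode, so $h_K(t)\to0$ as $K\to\infty$ for each fixed $t$.
\end{proof}

For example, let $\NN$ be the thermal noise of a small rate $\gamma$ on modes $0,1,2$, and take $\lambda_-=\gamma$ and $\lambda_+=\gamma+1$. Then \eqref{eq:clock} is a generator with jump operators of degree at most three, plus the noise \eqref{eq:thermal} on all four modes. Rescaling time allows any $\gamma$. This is the noise under which every GQMS loses its qubit by time $1/\gamma$. The price of the infinite lifetime is that the energy grows without bound.

\section{Cat codes and grid codes}\label{sec:comp}

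We close by relating the construction to the two codes from which it borrows. Nothing in this section is used in the proofs.

Without the jump operator $L_0$, Model I consists of two independent cat qubits \cite{M}. On their four-dimensional dark space, the errors $a_1,a_2$ are proportional to commuting reflections. The algebra that commutes with both errors is abelian, so only classical information is protected. With a strong $L_0$, the relevant four-dimensional space is
\[
\ker b\cap\ker(A_1^2-n)\cap\ker(A_2^2-n).
\]
By \eqref{eq:dict}, the same two errors now act through the anticommuting operators $g_1,g_2$. They generate a copy of $M_2(\CC)$, whose commutant is again a copy of $M_2(\CC)$. This is how two broken $\mathbb Z_2$ symmetries, the ingredient suggested in \cite{LLG}, protect a qubit here without a lattice.

If $a_1,a_2$ are replaced by positive numbers, $A_1$ and $A_2$ become multiples of $W_0(-\beta_1)$ and $W_0(-\beta_2)$. These are the logical Pauli operators of the square grid code \cite{GKP}, and $X_1,X_2$ become its usual binned quadrature measurements. Coupling a quadrature to a photon number in order to measure it modulo a period also goes back to \cite{GKP}; see \cite{WT}. In our models the periodicity comes in the same way from the integer spectra of $N_1$ and $N_2$, which is why polynomials of low degree suffice. The difference is that there are no measurements or pulses, and the two auxiliary modes are protected by the same mechanism as mode $0$.

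\appendix

\section{Existence of solutions}\label{app}

We use the minimal semigroup of Davies \cite{Da}. Suppose that $\tilde G$ generates a contraction semigroup on $\hh$, and that operators $\tilde L_k$ on its domain satisfy
\begin{equation}\label{eq:diss}
2\,{\rm Re}\langle\psi,\tilde G\psi\rangle+\sum_k\|\tilde L_k\psi\|^2\le0 .
\end{equation}
Then there is a strongly continuous semigroup of completely positive, trace non-increasing maps whose generator acts as $\rho\mapsto\tilde G\rho+\rho\tilde G^*+\sum_k\tilde L_k\rho\tilde L_k^*$ on all $|\psi\rangle\langle\phi|$ with $\psi,\phi$ in that domain.

\begin{prop}
Every polynomial Lindbladian has a solution.
\end{prop}

\begin{proof}
Let $G=-iH-\frac12\sum_kL_k^*L_k$ and $L\psi=(L_k\psi)_k$ on $\Sch$. This pair satisfies \eqref{eq:diss} with equality. Hence
\[
(1-G)\psi\longmapsto\big((1+G)\psi,\sqrt2L\psi\big)
\]
is an isometry. Extend it to a contraction $(U_1,U_2)$ defined on all of $\hh$. The range of $1+U_1$ contains $\Sch$, so it is dense. Since $U_1$ is a contraction, $\ker(1+U_1)=\ker(1+U_1^*)=\{0\}$. We may therefore define
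\[
\tilde G(1+U_1)\xi=(U_1-1)\xi,\qquad\tilde L(1+U_1)\xi=\sqrt2\,U_2\xi,\qquad\xi\in\hh .
\]
These operators extend $G$ and $L$. They satisfy \eqref{eq:diss} because $\|U_1\xi\|^2+\|U_2\xi\|^2\le\|\xi\|^2$. Moreover $1-\tilde G$ is surjective, so $\tilde G$ generates a contraction semigroup by the Lumer--Phillips theorem. The minimal semigroup of $(\tilde G,\tilde L)$ is a solution.
\end{proof}

\end{document}
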